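\documentclass{amsart}

\def\bn{\mathbb{N}}
\def\f{\mathbb{F}}
\newcommand{\lend}[2]{{\rm End}_{#1}(#2)}
\newcommand{\biend}[2]{{\rm Biend}_{#1}(#2)}
\newcommand{\lhom}[3]{{\rm Hom}_{#1}(#2,#3)}
\DeclareMathOperator*{\Lim}{Lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Triangular matrices and Arens regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an algebra over an arbitrary field. By a theorem of Magajna, the two Arens products on the algebraic bidual $R^{**}$ agree precisely when $R$ has a square-zero ideal of finite codimension. We prove this directly from the definition of the products, by two inductive constructions of triangular matrices. We also obtain his inclusions between the biendomorphism rings of a module and of its dual without rings of quotients.
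\end{abstract}

\maketitle

\section{Introduction}

The multiplication of an algebra $R$ has two natural extensions to the bidual $R^{**}$, introduced by Arens \cite{Ar}, and $R$ is called {\em Arens regular} if they are equal. Many Banach algebras have this property with respect to the continuous bidual. With respect to the algebraic bidual it is rare. Magajna \cite[Theorem 7.3]{M} proved that, over any field,
\begin{equation}\label{main}
R\ \mbox{is Arens regular}\iff J^2=0\ \mbox{for some ideal}\ J\ \mbox{with}\ \dim R/J<\infty.
\end{equation}
The main purpose of this note is to give a short proof of (\ref{main}).

The substantial implication is the one from left to right. Its proof in \cite{M}, the only earlier one known to us, has three stages. First, duality theory of modules shows that each of the forms $(x,y)\mapsto\rho(xy)$, $\rho\in R^*$, has finite rank. Next, a reduction to countable dimension and Baire's theorem bound these ranks uniformly. Finally, a form of maximal rank is brought to a normal form and compared with the others. Over infinite fields this is done with matrix pencils, in the manner of Flanders \cite{Fl}, while finite fields require a separate induction.

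None of these stages is needed here. We observe that in an Arens regular algebra no infinite matrix $[\rho(x_iy_j)]$ can be triangular with nonzero diagonal entries, and we use this twice. Upper triangular matrices show that the ideal $I=\{x\in R:\,\dim xR<\infty\}$ has finite codimension. Lower triangular matrices then show that the intersection of $I$ with finitely many annihilators has square zero. The argument uses only the extension of linear functionals, and it is the same for all fields and all dimensions. The observation about triangular matrices is an algebraic form of the easy half of the double limit criterion of Grothendieck \cite{G} and Pym \cite{Py}; compare also Young's criterion for semigroup algebras \cite{Y}. The simplification comes from the two constructions to which it is applied.

The other principal result of \cite{M}, Theorem 3.1 there, compares the biendomorphism rings of a module and of its dual by means of the maximal ring of quotients. In Section 3 we show that this ring can be dispensed with. The underlying computations in that section are Magajna's, carried out directly in the modules. The proof of (\ref{main}) is in Section 4 and does not depend on Section 3.

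\section{Preliminaries}

Rings, algebras and modules are unital, ideals are two-sided, and $\bn=\{1,2,\ldots\}$. All maps are written on the left.

Let $R$ be an algebra over a field $\f$, with algebraic dual $R^*$ and bidual $R^{**}$. For $x,y\in R$, $\rho\in R^*$ and $s,t\in R^{**}$, define $\rho x,\ y\rho,\ t\rho,\ \rho s\in R^*$ by
$$(\rho x)(y)=\rho(xy)=(y\rho)(x),\qquad (t\rho)(x)=t(\rho x),\qquad (\rho s)(y)=s(y\rho).$$
The {\em Arens products} are
\begin{equation}\label{arens}
(s\cdot t)(\rho)=s(t\rho),\qquad (s\diamond t)(\rho)=t(\rho s).
\end{equation}
On passing to the opposite algebra, $s\cdot t$ and $s\diamond t$ become $t\diamond s$ and $t\cdot s$. Hence $R$ is Arens regular if and only if its opposite is.

The rest of this section is needed only in Section 3, where $R$ and $C$ are arbitrary rings and $Z$ is an injective cogenerator for right $C$-modules. The dual $U^*=\lhom{C}{U}{Z}$ of an $R,C$-bimodule $U$ is a right $R$-module by $(\rho r)(u)=\rho(ru)$. As $Z$ is a cogenerator, $U^*$ separates the points of $U$, and every proper $C$-submodule of $U$ is annihilated by a nonzero element of $U^*$. If $U$ is flat over $R$, then $U^*$ is injective over $R$, because the functor $\lhom{R}{-}{U^*}\cong\lhom{C}{-\otimes_RU}{Z}$ is exact.

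For an $R$-module $X$, the ring $\biend{R}{X}$ consists of the additive maps $X\to X$ that commute with $\lend{R}{X}$. Its product is composition for left modules and reversed composition for right modules. For a nonempty set $G$, the diagonal action on the direct sum $X^{(G)}$ gives the standard isomorphism
\begin{equation}\label{diag}
\biend{R}{X}\cong\biend{R}{X^{(G)}}.
\end{equation}
(An additive map commuting with the matrix units is diagonal with a single repeated entry $b$, and it commutes with all endomorphisms exactly when $b$ commutes with all their matrix entries.)

Elements of $C$ act on $U$ as $R$-endomorphisms, so every $b\in\biend{R}{U}$ is $C$-linear and has an adjoint $b^*(\rho)=\rho\circ b$. The map $b\mapsto b^*$ is additive, injective and reverses composition. Inclusions between $\biend{R}{U}$ and $\biend{R}{U^*}$ are understood through this map.

\section{Biendomorphisms of dual modules}

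The {\em trace ideal} $T$ of $U$ is the additive span of the elements $f(u)$, where $f\in\lhom{R}{U}{R}$ and $u\in U$. A nonempty set $G\subseteq U^*$ is {\em separating} if its annihilator in $R$ is zero. The following is \cite[Theorem 3.1]{M}, except that in (i) we do not assume $U$ to be faithful or torsionless. We reuse computations from the proofs of that theorem and of \cite[Lemmas 2.3 and 2.5]{M}.

\begin{theorem}\label{thB}
Let $U$ be an $R,C$-bimodule.

(i) If $TU=U$, then $\biend{R}{U}\subseteq\biend{R}{U^*}$.

(ii) If $U$ is faithful and flat over $R$ and $G\subseteq U^*$ is separating, then
$$\biend{R}{(U^*)^G}\subseteq\biend{R}{U^{(G)}}\cong\biend{R}{U}.$$
If $G$ can be chosen finite, as it can when $R$ is right artinian, then $\biend{R}{U^*}\subseteq\biend{R}{U}$.
\end{theorem}

\begin{proof}
(i) Let $b\in\biend{R}{U}$. Given $f\in\lhom{R}{U}{R}$ and $u\in U$, put $r=f(u)$ and $r'=f(b(u))$. For each $v\in U$ the map $b$ commutes with the endomorphism $w\mapsto f(w)v$, so $b(rv)=r'v$. Thus $b^*(\rho)r=\rho r'$ for all $\rho\in U^*$. For $g\in\lend{R}{U^*}$ we get
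$$g(b^*(\rho))r=g(\rho r')=g(\rho)r'=b^*(g(\rho))r.$$
So $g(b^*(\rho))$ and $b^*(g(\rho))$ agree on each of the sets $f(u)U$, hence on $TU=U$.

(ii) Put $W=U^{(G)}$ and $V=W^*=(U^*)^G$. The module $V$ is injective, and its element $\omega=(\rho)_{\rho\in G}$ has zero annihilator. Given $q\in\biend{R}{V}$, let $D=\{r\in R:\,q(\omega)r\in\omega R\}$, and for $r\in D$ define $r'\in R$ by $q(\omega)r=\omega r'$. By injectivity, any $v\in V$ is the image of $\omega$ under an endomorphism of $V$. Applying that endomorphism gives
\begin{equation}\label{qr}
q(v)r=vr'\qquad(v\in V,\ r\in D).
\end{equation}

Suppose that $v\in V$ vanishes on the $C$-submodule $DW$, so that $vD=0$. Then $q(\omega)r+\omega a\mapsto vr$ ($r,a\in R$) is a well-defined homomorphism, and it extends to some $g\in\lend{R}{V}$. Hence $v=g(q(\omega))=q(g(\omega))=0$. This shows that $DW=W$.

Now write $w\in W$ as a finite sum $\sum r_iw_i$ with $r_i\in D$, and set $b(w)=\sum r_i'w_i$. By (\ref{qr}),
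$$v\Big(\sum r_i'w_i\Big)=q(v)(w)\qquad(v\in V),$$
so $b(w)$ does not depend on the representation of $w$. Its defining formula shows that $b$ is additive and commutes with every $R$-endomorphism of $W$. The last display says that $q=b^*$, which proves the first inclusion.

For finite $G$, the second inclusion follows by applying (\ref{diag}) to both $U$ and $U^*$. If $R$ is right artinian, choose a nonempty finite $G\subseteq U^*$ with minimal annihilator. This annihilator kills all of $U^*$, hence all of $U$, and so it is zero.
\end{proof}

\section{Arens regular algebras over fields}

In this section $R$ is an algebra over an arbitrary field $\f$.

\begin{lemma}\label{leT}
Let $\rho\in R^*$ and $x_n,y_n\in R$ $(n\in\bn)$. If the matrix $[\rho(x_iy_j)]$ is upper or lower triangular and all its diagonal entries are nonzero, then $R$ is not Arens regular.
\end{lemma}

\begin{proof}
Passing to the opposite algebra if necessary, assume that $\rho(x_iy_j)=0$ for $i>j$. The upper left $n\times n$ corner of the matrix is invertible, so some linear combination $z_n$ of $y_1,\ldots,y_n$ satisfies
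$$\rho(x_iz_n)=\begin{cases}1,&i\leq n,\\ 0,&i>n.\end{cases}$$
The eventual value of an eventually constant sequence is a linear functional on a subspace of $\f^{\bn}$. Extend it to a linear functional $\Lim$ on $\f^{\bn}$, and define $s,t\in R^{**}$ by $s(f)=\Lim_if(x_i)$ and $t(f)=\Lim_nf(z_n)$. By (\ref{arens}),
\[
(s\cdot t)(\rho)=\Lim_i\Lim_n\rho(x_iz_n)=1,\qquad
(s\diamond t)(\rho)=\Lim_n\Lim_i\rho(x_iz_n)=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thA}
The algebra $R$ is Arens regular if and only if $J^2=0$ for some ideal $J$ of finite codimension in $R$.
\end{theorem}

\begin{proof}
Let $J$ be such an ideal and $P:R\to R$ a linear projection with kernel $J$. From $(x-Px)(y-Py)=0$ we get
$$xy=(Px)y+(x-Px)(Py).$$
Expanding the first factor $Px$ and the last factor $Py$ in a basis of the finite dimensional space $P(R)$, we obtain for each $\rho\in R^*$ a representation
\begin{equation}\label{fin}
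\rho(xy)=\sum_{k=1}^mf_k(x)g_k(y)\qquad(f_k,g_k\in R^*).
\end{equation}
Then $t\rho=\sum t(g_k)f_k$ and $\rho s=\sum s(f_k)g_k$, so both expressions in (\ref{arens}) equal $\sum s(f_k)t(g_k)$. Thus $R$ is Arens regular.

Conversely, let $R$ be Arens regular, and put
$$I=\{x\in R:\,\dim xR<\infty\}.$$
This is an ideal, since $(x+x')R\subseteq xR+x'R$ and $(axb)R\subseteq a(xR)$.

\smallskip
{\em Step 1: $I$ has finite codimension.} Suppose not. Starting from $\rho_0=0$, choose $x_n,y_n\in R$ and $\rho_n\in R^*$ recursively as follows. The equations
$$\rho_{n-1}(xy_j)=0\qquad(j<n)$$
define a subspace of finite codimension, so they have a solution $x=x_n$ outside $I$. As $x_nR$ is infinite dimensional, there is $y_n$ with
$$x_ny_n\notin E_n:={\rm span}\{x_iy_j:\,i\leq n,\ j<n\}.$$
Let $\rho_n$ agree with $\rho_{n-1}$ on $E_n$ and take the value $1$ at $x_ny_n$.

The value $\rho_n(x_iy_j)$ does not depend on $n$ once $n\geq\max(i,j)$. So the eventual values of the $\rho_n$ define a linear functional on the span of all $x_iy_j$, and we extend it to $\rho\in R^*$. Then $\rho(x_ny_n)=1$ and $\rho(x_ny_j)=0$ for $j<n$, contrary to Lemma \ref{leT}.

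\smallskip
{\em Step 2: some ideal of finite codimension has square zero.} For $x\in I$ the set
$$A(x)=\{y\in R:\,xRy=0\}$$
is the kernel of the action of $R$ on the finite dimensional right module $xR$, so it is an ideal of finite codimension. If no ideal of finite codimension has square zero, then by Step 1 we can choose recursively
$$x_n,y_n\in I\cap A(x_1)\cap\dots\cap A(x_{n-1})\quad\mbox{with}\quad x_ny_n\ne0.$$
In particular $x_iy_j=0$ for $i<j$.

Some $\rho\in R^*$ is nonzero at $x_ny_n$ for infinitely many $n$. Indeed, if these vectors span an infinite dimensional space, let $\rho$ equal $1$ on an infinite linearly independent set of them. Otherwise, one of the finitely many coordinate functionals of their span, extended to $R$, has this property. Keeping only the indices $n$ with $\rho(x_ny_n)\ne0$, we again contradict Lemma \ref{leT}.
\end{proof}

\begin{re}
The sum in (\ref{fin}) has $m=2\dim R/J$ terms, and $R\rho$ lies in the span of $f_1,\ldots,f_m$. Hence $\dim R\rho\leq2\dim R/J$ for all $\rho\in R^*$. The uniform bound obtained from Baire's theorem in \cite[Lemma 7.2]{M} is therefore a consequence of the present proof.
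\end{re}

\end{document}
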